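\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Counting rephasing symmetries\\ in multi-Higgs-doublet models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scalar potential of the $N$-Higgs-doublet model (NHDM) can accommodate only a limited number
of discrete phase rotations. Ivanov, Keus and Vdovin proved that the exact upper bound on the order
of a finite realizable group of such rotations is $2^{N-1}$.
Here, we derive this theorem by direct counting.
We map the symmetries of an $N$-doublet model to those of an $(N-1)$-doublet model,
and the map is at most two-to-one because a half-open interval of length two contains two integers.
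The proof needs no determinants, no Smith normal form and no case analysis.
We illustrate it with a 4HDM example and extend it to continuous groups
and to potentials of higher degree.
\end{abstract}

\section{Introduction}

Models with several Higgs doublets have many free parameters, and discrete symmetries
are the usual means of reducing their number. A discrete group cannot be chosen at will, however.
If it forbids too many terms, the remaining potential acquires an accidental continuous symmetry.
For phase rotations of the doublets, Ivanov, Keus and Vdovin found exactly how large the group can be:
a finite realizable subgroup of the maximal torus of $PSU(N)$ has at most $2^{N-1}$ elements,
and this value is attained \cite[Theorem~3]{IKV}.
Their theorem has remained a standard constraint in model building, see e.g. \cite{IN,Nishi,GOOFy}.

\subsection{Earlier approaches}

In \cite{IKV}, the phases gained by $N-1$ terms of the potential are arranged into an integer matrix.
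Bringing it to the Smith normal form shows that the order of the group is the absolute value of its determinant.
After a change of basis, the rows fall into nine types,
and the determinant is estimated by an induction with seven cases.
Realizability rests on a separate theorem about generic potentials.

This argument can be shortened with known tools.
Schinzel's inequality \cite{Schinzel} bounds a determinant by the product, over its rows,
of the sum of the positive entries or of the moduli of the negative entries, whichever is larger.
Here each factor is at most two.
The proof of this inequality given by Akhtari and Vaaler \cite{AV} specializes as follows:
split each row into two rows that describe bilinears, expand the determinant into $2^{N-1}$ determinants,
and show that each of them is $0$ or $\pm1$.
The splitting was noted in the NHDM context in \cite{Nishi}, and the last fact
was used for the Yukawa sector in \cite{IN}.
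This is the shortest elementary route that we can assemble from the literature.
It still requires the theorem that identifies the order of the group with a determinant,
followed by two arguments about determinants.
One can also view the symmetries as isolated solutions of $N-1$ quadratic equations,
which leaves the work to B\'ezout's theorem.
A closely related bound appears in additive combinatorics as Lev's rectifiability threshold \cite{Lev}.

\subsection{Counting the symmetries directly}

In this paper we count the group elements themselves.
We keep two ideas from the works just mentioned: a quartic term involves only two phase differences,
and one can proceed by identifying two doublets, which is what the column additions in \cite{IKV} amount to.
Our contribution is an explicit, at most two-to-one map between two symmetry groups.
It replaces both the passage from groups to determinants and the estimate of the determinant.
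The proof relies on none of the results quoted above.

The paper is organized as follows. Section~\ref{section-scalar} translates the problem
into congruences for the phases. Section~\ref{section-idea} explains the idea and shows it at work in the 4HDM.
The proof is in Sections~\ref{subsection-bound} and \ref{subsection-exact}, and it depends only on Section~\ref{section-scalar}.
Two supplementary results follow, and we conclude in Section~\ref{section-conclusions}.

\section{Scalar sector of the NHDM}\label{section-scalar}

\subsection{Realizable symmetry groups}

A renormalizable potential of the doublets $\phi_1,\dots,\phi_N$ has the form
\be
V = Y_{ab}(\phi_a^\dagger\phi_b) + Z_{abcd}(\phi_a^\dagger\phi_b)(\phi_c^\dagger\phi_d)\,.
\ee
A common phase of all doublets has no effect on it, so the distinct unitary Higgs-family transformations form
the group $U(N)/U(1)\simeq PSU(N)$. Let $G_V$ consist of all those which leave $V$ invariant.
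Following \cite{IKV}, we call a subgroup of $PSU(N)$ {\em realizable} if it equals $G_V$ for some $V$.

Up to a change of the Higgs basis, a maximal torus of $PSU(N)$ is the group $T_N$ of phase rotations
\be
\phi_a \mapsto e^{2\pi i x_a}\phi_a\,,\qquad x=(x_1,\dots,x_N)\in\R^N\,.\label{rotation}
\ee
We write $T_N$ additively. Two vectors represent the same element of $T_N$ when they differ
by an integer vector plus a {\em constant} vector, that is, a multiple of $(1,\dots,1)$.

\subsection{Phase forms}

Under (\ref{rotation}), the term $(\phi_a^\dagger\phi_b)(\phi_c^\dagger\phi_d)$ is multiplied by $e^{2\pi i\ell(x)}$, where
\be
\ell(x) = (x_b-x_a)+(x_d-x_c)\,.\label{form}
\ee
We call any linear function of this kind a {\em phase form}.
The indices may coincide, and $c=d$ covers the quadratic terms.
Modulo integers, $\ell(x)$ depends only on the element of $T_N$ represented by $x$.

Collect the terms with the same phase form, $V=\sum_\ell V_\ell$, and let $S$ be the finite set of forms with $V_\ell\ne0$.
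Written in the field components and their conjugates, different $V_\ell$ share no monomial.
Hence a rotation preserves $V$ if and only if it preserves each $V_\ell$, so that $G_V\cap T_N$ equals
\be
G(S) = \{x\in T_N :\ \ell(x)\in\Z\ \text{ for all }\ell\in S\}\,.\label{GS}
\ee

We call a set of phase forms {\em rigid} if the only vectors $w\in\R^N$ on which all its forms vanish are the constant ones.
If $S$ vanishes on a non-constant $w$, then $G(S)$ contains $tw$ for every real $t$ and is infinite.
Thus, {\em if $G(S)$ is finite, then $S$ is rigid}.

\section{The idea of the proof}\label{section-idea}

\subsection{Heuristic explanations}

Think of the phases $x_a$ as $N$ runners on a circular track of unit length.
Suppose that removing one term from the potential releases a continuous symmetry.
The runners can then move with certain constant speeds $w_a$ without affecting the remaining terms.
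Choose the unit of time so that the fastest runner laps the slowest one once per unit.

Start from any symmetry of the original potential and run time backwards until these two runners meet.
This takes less than one unit of time, and it produces a symmetry of a model in which two doublets are identified.
To recover the starting point, we need to know the elapsed time.
The phase of the removed term is a sum of two phase differences, so it makes at most two turns per unit of time.
At the starting point this phase was trivial, which leaves at most two possibilities.

\subsection{An example in the 4HDM}

Consider the terms of the $\Z_7$-symmetric model of \cite{IKV},
\be
(\phi_1^\dagger\phi_3)(\phi_1^\dagger\phi_4)\,,\qquad
(\phi_2^\dagger\phi_1)(\phi_2^\dagger\phi_4)\,,\qquad
(\phi_3^\dagger\phi_2)(\phi_3^\dagger\phi_4)\,.
\ee
The phase forms of the first two vanish on $w=(\frac12,\frac14,1,0)$.
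The fastest doublet is $\phi_3$ and the slowest is $\phi_4$.
Once they are identified, the first two terms have four symmetries, $y=(\frac r2,\frac r4,0,0)$ with $r=0,1,2,3$.
The rotation $y+tw$ preserves the third term when $(r-7t)/4$ is an integer.
For $0\le t<1$, the solutions are
\be
\begin{array}{c|cccc}
r & 0 & 1 & 2 & 3\\ \hline
7t & 0,\,4 & 1,\,5 & 2,\,6 & 3
\end{array}
\ee
This gives all seven symmetries, with at most two for each $y$.

\section{Rephasing symmetries in general NHDM}

\subsection{Upper bound on the order}\label{subsection-bound}

\begin{theorem}[Ivanov, Keus and Vdovin]\label{theorem-main}
For every $N$, the largest order of a finite realizable subgroup of a maximal torus of $PSU(N)$ is exactly $2^{N-1}$.
\end{theorem}

By Section~\ref{section-scalar}, a finite realizable subgroup of $T_N$ equals $G(S)$ for a rigid set $S$.
The upper bound is therefore contained in the following statement.

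\begin{proposition}\label{prop-count}
If $S$ is a rigid set of phase forms in $N$ variables, then $|G(S)|\le 2^{N-1}$.
\end{proposition}

\begin{proof}
We use induction on $N$. The group $T_1$ is trivial, so let $N\ge2$.

{\em Remove a term.} The empty set is not rigid. Deleting forms from $S$ one at a time,
we therefore find $R\subset S$ and $\ell\in S$ such that $R\cup\{\ell\}$ is rigid but $R$ is not.
Take a non-constant $w$ on which $R$ vanishes, and scale it so that its largest component $w_j$
and its smallest component $w_k$ satisfy $w_j-w_k=1$. By the rigidity of $R\cup\{\ell\}$ and by (\ref{form}),
\be
0<|\ell(w)|\le 2\,.\label{speed}
\ee

{\em Identify two doublets.} Setting $x_j=x_k$ turns $R$ into a set $R'$ of phase forms in $N-1$ variables,
and $G(R')$ is the subgroup of $G(R)$ on which $x_j-x_k\in\Z$.
The set $R'$ is rigid. Indeed, let $R$ vanish on a vector $v$ with $v_j=v_k$, and put $s=\ell(v)/\ell(w)$.
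Then $R\cup\{\ell\}$ vanishes on $v-sw$, so this vector is constant.
Comparing its components $j$ and $k$ gives $s=0$, so $v$ is constant.
By induction, $|G(R')|\le2^{N-2}$.

{\em Count.} For $x\in G(S)$, let $t\in[0,1)$ be the fractional part of $x_j-x_k$.
Then $y=x-tw$ lies in $G(R')$. Given $y$, the element $x=y+tw$ is determined by $t$, which must satisfy
\be
\ell(y)+t\,\ell(w)\in\Z\,.
\ee
By (\ref{speed}), as $t$ runs over $[0,1)$, the left-hand side runs once over a half-open interval of length at most two.
Such an interval contains at most two integers. Hence $|G(S)|\le 2\,|G(R')|\le2^{N-1}$.
\end{proof}

Note that we have bounded $G_V\cap T_N$ whenever it is finite, whether or not $V$ has other symmetries.

\subsection{The bound is attained}\label{subsection-exact}

Take pairwise distinct real numbers $m_a^2$ and consider
\be
V = -\sum_a m_a^2(\phi_a^\dagger\phi_a) + \lambda\Big(\sum_a\phi_a^\dagger\phi_a\Big)^2 + W + W^*\,,\label{Vexample}
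\ee
where $W$ is quartic and $\lambda$ is large enough for $V$ to be bounded from below.
A unitary symmetry of $V$ preserves the quadratic part separately.
It thus commutes with $\mathrm{diag}(m_1^2,\dots,m_N^2)$ and is itself diagonal.
(A non-degenerate spectrum serves the same purpose in \cite{IKV}.)
Consequently, $G_V$ lies in $T_N$ and is given by (\ref{GS}). For
\be
W=\sum_{a=1}^{N-1}(\phi_a^\dagger\phi_N)^2\,,
\ee
we set $x_N=0$ and obtain the conditions $2x_a\in\Z$.
So $G_V\simeq(\Z_2)^{N-1}$ is realizable, and Theorem~\ref{theorem-main} is proved. \qed

\subsection{Cyclic groups and their products}

It was also shown in \cite{IKV} that every order below the bound occurs.
Their construction, based on binary expansions, can be checked without diagonalizing a matrix.

\begin{proposition}
Let $N-1=n_1+\dots+n_r$ with positive integers $n_i$, and let $1\le p_i\le2^{n_i}$.
Then $\Z_{p_1}\times\dots\times\Z_{p_r}$ is realizable.
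\end{proposition}

\begin{proof}
First let $r=1$ and $p=p_1$. The integers $q_a=\lceil p/2^{N-a}\rceil$ satisfy $q_1=1$ and $q_N=p$,
and $q_{a+1}$ is either $2q_a$ or $2q_a-1$. Put $c(a)=N$ in the former case and $c(a)=1$ in the latter, and use (\ref{Vexample}) with
\be
W=\sum_{a=1}^{N-1}(\phi_a^\dagger\phi_{a+1})(\phi_a^\dagger\phi_{c(a)})\,.
\ee
All coefficients are positive, so no term cancels in $W+W^*$.
With $x_N=0$, the conditions (\ref{GS}) read $x_{a+1}\equiv 2x_a-x_{c(a)}$ modulo $1$.
They are equivalent to $x_a\equiv q_ax_1$ for $a=1,\dots,N$, the last of which says $px_1\equiv0$. Hence $G_V\simeq\Z_p$.
For general $r$, split $\phi_1,\dots,\phi_{N-1}$ into blocks of sizes $n_i$ and build one such chain on each block,
with $\phi_N$ as the common last doublet. With $x_N=0$, the conditions for different blocks are independent.
\end{proof}

\subsection{Continuous groups and higher-order terms}

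Let us now allow $V$ to be a polynomial of degree at most $K\ge2$ in the bilinears,
so that a phase form is a sum of $K$ differences.
Let the real vectors on which $S$ vanishes form a space of dimension $D+1$.
Then $D$ is the number of independent continuous rephasing symmetries.

\begin{proposition}
The group $G(S)$ has at most $K^{N-1-D}$ connected components, and this bound is attained by a realizable group.
\end{proposition}

\begin{proof}
For $D=0$, the proof of Proposition~\ref{prop-count} applies with $K$ in place of $2$.
For $D>0$, take a non-constant $w$ on which the whole of $S$ vanishes, with $w_j-w_k=1$.
Setting $x_j=x_k$ gives a set $S'$ for which both $N$ and $D$ are smaller by one.
The path $x-tw$ stays in $G(S)$ and joins any $x\in G(S)$ to the subgroup $G(S')$.
Thus $G(S)$ has no more components than $G(S')$, and the bound follows by induction on $D$.
Finally, use (\ref{Vexample}) with the square replaced by the $K$-th power and with
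$W=\sum_{a=1}^{N-1-D}(\phi_a^\dagger\phi_N)^K$. This gives $G_V\simeq(\Z_K)^{N-1-D}\times U(1)^D$.
\end{proof}

\section{Conclusions}\label{section-conclusions}

We proved the exact bound $2^{N-1}$ of \cite{IKV} by counting phase rotations directly.
Both numbers in the bound have a plain meaning in this proof.
The exponent is the number of identifications needed to reach a single doublet,
and the base is the number of bilinears in a quartic term.
The Smith normal form remains the convenient tool for finding the structure of the group of a given potential,
but it is not needed to bound the order.

Theorem~\ref{theorem-main} concerns subgroups of a torus, and we made no use of the description
of the other abelian subgroups of $PSU(N)$ in \cite[Theorem~1]{IKV}.
That description, by which a maximal abelian subgroup is a torus or is finite, needs amending for composite $N$.
For example, the matrices $\sigma_1\otimes1$, $\sigma_3\otimes1$ and $1\otimes e^{it\sigma_3}$
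generate an infinite abelian subgroup of $PSU(4)$ that lies in no torus; see \cite{Yu} for the classification.
We also do not address the conjecture of \cite{IKV} that every abelian group of order at most $2^{N-1}$ is realizable.

\end{document}
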